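\documentclass[reqno,11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\usepackage[noabbrev,capitalize]{cleveref}
\crefname{equation}{}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}

\title[Bi-induced patterns in cyclic groups]{On bi-induced patterns in cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the removal lemma for bi-induced copies of a bipartite graph $F$ in a subset of a finite group. Alon, Fox, and Zhao proved this lemma with polynomial bounds in abelian groups of bounded exponent and conjectured that the same holds in every finite group. We disprove their conjecture by showing that, for one fixed $F$, no computable bound is possible even in cyclic groups of prime order. We also answer their question on arithmetic progressions whose first half lies in a given set and whose second half avoids it.
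\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In 2005, Green~\cite{Gre05} proved an arithmetic counterpart of the triangle removal lemma: if a subset of a finite abelian group has few solutions to $x+y=z$, then all of them can be destroyed by deleting few elements. This was later extended to systems of equations~\cite{KSV12,Sha10}. The known bounds in such results are usually very weak, so it is natural to look for patterns whose removal lemma has polynomial bounds. For graphs, Alon, Fischer, and Newman~\cite{AFN07} showed that induced bipartite patterns have this property.

The arithmetic version of these patterns was studied by Alon, Fox, and Zhao~\cite{AFZ19}. Let $F$ be a bipartite graph with parts $U$ and $V$, and let $A$ be a subset of a finite group $G$, written additively. A map $\phi\colon U\cup V\to G$ \emph{bi-induces} $F$ in $A$ if for all $u\in U$ and $v\in V$,
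\[uv\in E(F)\quad\text{if and only if}\quad \phi(u)+\phi(v)\in A.\]
Write $t_F(A)$ for the probability that a uniformly random map does so. We call $A$ \emph{$F$-free} if no map that is injective on each part bi-induces $F$ in $A$. We say that $A$ is \emph{$\epsilon$-far from $F$-free} if $|A\triangle A'|>\epsilon|G|$ for every $F$-free set $A'$.

Alon, Fox, and Zhao proved that if $G$ is abelian of bounded exponent and $A$ is $\epsilon$-far from $F$-free, then $t_F(A)\geq\epsilon^{O(1)}$. In particular, $F$-freeness can be tested in these groups with polynomially many queries. They conjectured that no hypothesis on the group is needed.

\begin{conjecture}[{\cite[Section 5]{AFZ19}}]\label{conj:afz}
For every bipartite graph $F$ there exists $C$ such that the following holds. If $G$ is a finite group, $0<\epsilon<1/2$, and $A\subseteq G$ is $\epsilon$-far from $F$-free, then $t_F(A)\geq\epsilon^C$.
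\end{conjecture}

An $F$-free set has bounded VC dimension. The approximate structure of such sets is now understood without any bound on the exponent, through the work of Sisask~\cite{Sis21} and of Conant, Pillay, and Terry~\cite{CPT22}. These results do not give a removal lemma, because the approximating set need not be $F$-free.

For general colored patterns, induced removal lemmas over $\mathbb F_p^n$ were proved by Fox, Tidor, and Zhao~\cite{FTZ22} and by Tidor and Zhao~\cite{TZ22}. The first of these papers notes that induced removal can fail in $\ZZ/N\ZZ$ for patterns of infinite complexity, such as $x=2y$. Bi-induced patterns have complexity one, so those examples say nothing about \cref{conj:afz}. In a setting with no group, polynomial removal was recently shown to fail for ordered binary matrices~\cite{OAI26}.

We show that \cref{conj:afz} is false, and that it remains false if the polynomial is replaced by any computable function.

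\begin{theorem}\label{thm:main}
There exists a bipartite graph $F$ with the following property. Let $h\colon\NN\to\NN$ be computable, let $m$ be sufficiently large in terms of $h$, and let $N$ be sufficiently large in terms of $m$. Then some set $A\subseteq\ZZ/N\ZZ$ is $(1/m)$-far from $F$-free and satisfies $t_F(A)<1/h(m)$.
\end{theorem}

In particular, $N$ may be prime. Uncomputable bounds are known to occur for graph properties defined by infinitely many forbidden subgraphs~\cite{AS08}. Here they occur for a single pattern, whose removal lemma has polynomial bounds both in graphs and in $\mathbb F_2^n$.

One step of our proof uses the supersaturation argument of Dong, Mani, Pham, and Tidor~\cite[Proposition 3.1]{DMPT24}. They observed that every integer lies in at most $n$ of the dilates $\{d,2d,\dots,nd\}$. Hence any sufficiently sparse set misses one of these dilates, and a finite obstruction located on that dilate survives the deletion of the set. We use an untouched dilate as a ruler. Against this ruler, finitely many forbidden patterns determine a modified set at a slightly smaller scale, including at the elements that were modified. The smaller scale then supplies a new ruler, and the process repeats. In this way we force every $F$-free set near $A$ to carry out a computation, one step for every three scales. The computation is encoded by a piecewise affine map, following Moore~\cite{Moo90} and Koiran, Cosnard, and Garzon~\cite{KCG94}.

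Alon, Fox, and Zhao also asked the following question in \cite[Section 5]{AFZ19}. Fix $k$, let $p$ be a large prime, and let $A\subseteq\ZZ/p\ZZ$ have density bounded away from $0$ and $1$. Must there be a $2k$-term arithmetic progression whose first $k$ terms lie in $A$ and whose last $k$ terms do not? A much simpler self-similar set shows that the answer is no.

\begin{theorem}\label{thm:half}
For every $N$ there is a set $A\subseteq\ZZ/N\ZZ$, of size $(3/5+o(1))N$, such that for $k\geq252$ no $2k$-term arithmetic progression has its first $k$ terms in $A$ and its last $k$ terms outside $A$.
\end{theorem}

\subsection*{Paper organization}
In \cref{sec:prelim} we encode a computation by a nearly geometric sequence and define the patterns that we will forbid. The dilation argument is given in \cref{sec:dilates}. In \cref{sec:single} we combine the forbidden patterns into a single graph. We prove \cref{thm:main} in \cref{sec:proof} and \cref{thm:half} in \cref{sec:half}.

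\section{Preliminaries}\label{sec:prelim}

\subsection*{Notation}
We call the vertices in the two parts of a bipartite graph \emph{rows} and \emph{columns}. After negating $\phi$ on the rows, we may use the condition $\phi(v)-\phi(u)\in A$ in the definition of a bi-induced copy, and we do so from now on. A \emph{window} of a sequence is a list of six consecutive terms. A \emph{half-integer} is an element of $\ZZ+1/2$.

\subsection*{Machines and piecewise affine maps}
The next statement is a form of the simulation in \cite{KCG94,Moo90}. We include the proof because we need a whole square of starting points, whose size does not depend on the running time.

\begin{proposition}\label{prop:machine}
There exist an integer $b\geq2$, a partial map $g\colon[0,1]^2\to[0,1]^2$, and a function $T$ that eventually exceeds every computable function, with the following properties.
\begin{enumerate}
\item The domain of $g$ is a finite union of disjoint closed rectangles with rational corners, and on each of them $g$ is affine with rational coefficients.
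\item For every large $\ell$ there is a square $Q_\ell$ of side $b^{-\ell-2}$ on which the iterate $g^{T(\ell)}$ is defined everywhere and $g^{T(\ell)+1}$ is defined nowhere.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a deterministic two-stack machine that simulates a universal Turing machine. At each time it is described by a triple $(q,u,v)$, where $q$ is a state and $u,v$ are words ending in a bottom marker. The machine reads $q$ and the first symbols $u_1,v_1$ of the two words. It then either halts, or moves to a state $q'$ and replaces $u_1,v_1$ by possibly empty words $u',v'$. Bottom markers are never removed. Let $T(\ell)$ be the longest running time among halting inputs of length at most $\ell$. By Rad\'o's argument~\cite{Rad62}, $T$ eventually exceeds every computable function.

Identify the states and symbols with distinct odd digits in a large base $b$. For a word $w$, let $[w]$ be the closed interval of length $b^{-|w|}$ whose left endpoint has expansion $0.w$. For each non-halting triple $(q,u_1,v_1)$, let $g$ map $[qu_1]\times[v_1]$ onto $[q'u']\times[v']$ by an increasing affine bijection in each coordinate. These domains are disjoint because the digits are odd.

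The map $g$ sends the rectangle $[qu]\times[v]$ onto the corresponding rectangle for the next step, and it is undefined on this rectangle if the machine halts. An input of length at most $\ell$ starts from a rectangle whose sides are at least $b^{-\ell-2}$. We take $Q_\ell$ inside the starting rectangle of an input with running time $T(\ell)$.
\end{proof}

\subsection*{Scale sequences}
A \emph{scale sequence} is a sequence $\sigma=(\sigma_j)_{j\in\ZZ}$ of positive reals with $1.499\leq\sigma_j/\sigma_{j+1}\leq1.501$ for all $j$. It defines the set
\[S(\sigma)=\bigcup_{j\text{ even}}(\sigma_{j+1},\sigma_j].\]
Shifting the indices by an even integer does not change this set.

For $P=(\alpha,\beta)\in[0,1]^2$, write $\widehat P=(1,\,1+10^{-4}(2+\alpha),\,1+10^{-4}(4+\beta))$. This triple is strictly increasing, and $P$ can be recovered from any positive multiple of it.

\begin{definition}
Let $\cK$ be the set of $(s_0,\dots,s_5)\in\RR^6$ such that $1499s_{i+1}\leq1000s_i\leq1501s_{i+1}$ for $0\leq i\leq4$, and such that the numbers $t_i=(3/2)^is_i$ satisfy at least one of the following conditions:
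\begin{enumerate}
\item[(K1)] $t_0\geq t_1$ or $t_1\geq t_2$;
\item[(K2)] $(t_0,\dots,t_5)=\lambda\bigl(\widehat P,\widehat{g(P)}\bigr)$ for some $\lambda\geq0$ and some $P$ in the domain of $g$.
\end{enumerate}
\end{definition}

The set $\cK$ is a finite union of closed rational polyhedral cones. Fix a finite set $\cL$ of integer linear forms on $\RR^6$ whose signs determine membership in $\cK$. We take $\cL$ to be closed under negation and to contain the forms in the ratio conditions. Let $L\geq4$ be an integer that bounds the sum of the absolute values of the coefficients of each form in $\cL$, and set $W=20L+100$.

\begin{proposition}\label{prop:sequence}
There exists $c_0>0$ such that for every large $\ell$ there is a scale sequence $s$ with the following properties.
\begin{enumerate}
\item For all $j$, we have $1\leq(3/2)^js_j\leq1.0005$.
\item For all $j\neq3T(\ell)$, we have $(s_j,\dots,s_{j+5})\in\cK$.
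\item No positive sequence $(s'_j)_{j\geq0}$ with all windows in $\cK$ satisfies $|s'_j-s_j|\leq c_0b^{-\ell}$ for $j=0,1,2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $P$ be the center of $Q_\ell$. Set $(t_{3i},t_{3i+1},t_{3i+2})=\widehat{g^i(P)}$ for $0\leq i\leq T(\ell)$, set $t_j=1$ for all other $j$, and let $s_j=(2/3)^jt_j$. This is a scale sequence satisfying (1). The windows starting at $0,3,\dots,3T(\ell)-3$ satisfy (K2). All other windows, apart from the one starting at $3T(\ell)$, satisfy (K1). This proves (2).

Suppose that $s'$ is as in (3) and that $c_0$ is small. The first window of $s'$ fails (K1), so it satisfies (K2) with a point $P'$ within $O(c_0b^{-\ell})$ of $P$. Thus $P'\in Q_\ell$. The window starting at $3$ then also fails (K1), so it satisfies (K2) with the point $g(P')$. Continuing, we find that every iterate of $g$ is defined at $P'$. This contradicts \cref{prop:machine}.
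\end{proof}

\subsection*{Sorted graphs and configurations}
A \emph{sorted graph} is a finite bipartite graph in which every vertex is declared to be either \emph{main} or \emph{auxiliary}. A \emph{main pair} consists of a main row and a main column.

\begin{definition}\label{def:real}
A \emph{realization} of a sorted graph consists of a scale sequence $\sigma$ and a real-valued function $f$ on the vertices such that:
\begin{enumerate}
\item[(R1)] a main pair $(x,y)$ is an edge if and only if $f(y)-f(x)\in S(\sigma)$;
\item[(R2)] any other row $x$ and column $y$ form an edge if and only if $f(y)\geq f(x)$;
\item[(R3)] $(\sigma_j,\dots,\sigma_{j+5})\in\cK$ whenever some main pair $(x,y)$ has $0<f(y)-f(x)\leq\sigma_{j+5}$.
\end{enumerate}
\end{definition}

Now fix $B\subseteq\ZZ$. A \emph{configuration} consists of finite sets $X,Y\subseteq\ZZ$, whose elements are its rows and columns. Its \emph{graph} has main rows $X$, main columns $Y$, and an auxiliary row $r_z$ and an auxiliary column $c_z$ at each point $z\in(X\cup Y)+\{0,1\}$. A main pair $(x,y)$ is an edge when $y-x\in B$. Any other row at $x$ and column at $y$ form an edge when $y\geq x$. A realization of a configuration means a realization of its graph.

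The auxiliary vertices serve only to record the order. In any realization, $f$ is strictly increasing on $X$ and on $Y$, and for any two main vertices $z,z'$,
\begin{equation}\label{e:order}
z'\geq z+2\quad\text{implies}\quad f(z')>f(z).
\end{equation}
Indeed, rows $x<x'$ satisfy $f(x)\leq f(c_x)<f(x')$. Every main vertex $z$ satisfies $f(z)<f(r_{z+1})$, directly if it is a column and through $c_z$ if it is a row. Finally, $f(r_{z+1})\leq f(y)$ for every column $y\geq z+1$, and $f(r_{z+1})\leq f(c_{z+1})<f(x)$ for every row $x\geq z+2$.

\section{Reading a set along dilates}\label{sec:dilates}

In this section we fix $B\subseteq\ZZ$ and assume that its small configurations have realizations. We show that if $B$ resembles a set $S(\sigma)$ over a few scales, then it must continue in the same way.

A \emph{ladder} is a list of half-integers $\tau_{k-5}>\dots>\tau_k\geq10^6L$ whose consecutive ratios lie in $[1.3,1.7]$. It is \emph{tight} if these ratios lie in $[1.498,1.502]$. Given a ladder, write
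\[\tau=\tau_k,\qquad \eta=10^{-4}\tau,\qquad I=[0.9\tau_k,\,1.1\tau_{k-5}]\subseteq[0.9\tau,16\tau].\]
The \emph{index} $\iota(z)$ of an integer $z\in I$ is the $i$ for which $\tau_{i+1}<z<\tau_i$, with $\iota(z)=k$ for $z<\tau_k$ and $\iota(z)=k-6$ for $z>\tau_{k-5}$. Call $z$ \emph{good} if $z\in B$ and $\iota(z)$ is even, or if $z\notin B$ and $\iota(z)$ is odd. The ladder is \emph{exact} if every integer in $I$ is good.

A configuration is \emph{dense} if every subinterval of $[-W\tau,W\tau]$ of length $\eta$ contains a row and a column. It is \emph{clean} if $y-x$ is good for every row $x$ and column $y$ with $y-x\in I$. A vertex is \emph{central} if its absolute value is at most $(W-50)\tau$.

\begin{proposition}\label{prop:match}
Let $(\sigma,f)$ be a realization of a dense and clean configuration. After shifting the indices of $\sigma$ by an even integer, we have
\[\sigma_{\iota(y-x)+1}<f(y)-f(x)\leq\sigma_{\iota(y-x)}\]
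for all central rows $x$ and central columns $y$ with $y-x\in I$.
\end{proposition}

\begin{proof}
All vertices used below lie within $40\tau$ of a central vertex, so the density assumption applies to them. For $y-x\in I$, let $J(x,y)$ be the $j$ with $\sigma_{j+1}<f(y)-f(x)\leq\sigma_j$, and set $D(x,y)=\iota(y-x)-J(x,y)$. By (R1) and cleanliness, $D$ is even. It suffices to show that $D$ is constant.

Replace $y$ by the next column, or $x$ by the previous row, keeping the difference in $I$. Then $\iota$ drops by at most $1$ and $J$ does not increase. Since $D$ is even, it does not decrease. Thus $D(x,y)$ is nondecreasing as the interval $[x,y]$ grows.

Fix a row $x$ and an index $i$ with $k-4\leq i\leq k$. Let $y,y'$ be any columns with
\[0.9\tau_i\leq y-x<\tau_i\qquad\text{and}\qquad\tau_{i-1}<y'-x\leq1.1\tau_{i-1}.\]
We claim that $D(x,y)=D(x,y')$. Choose a row $x'$ with $0.99\tau_i<y'-x'<\tau_i$. Then $0<x'-x<0.88\tau_i$, so $f(x')<f(y)$ by \cref{e:order}. Hence
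\[f(y')-f(x)<\bigl(f(y)-f(x)\bigr)+\bigl(f(y')-f(x')\bigr).\]
The differences $y'-x$, $y-x$, and $y'-x'$ have indices $i-2$, $i$, and $i$. Write $d=D(x,y')$. Monotonicity gives $D(x',y')\leq d$, and if the claim fails then $D(x,y)\leq d-2$. In that case the last display gives
\[\sigma_{i-d-1}<\sigma_{i-d+2}+\sigma_{i-d}.\]
This is impossible, since $1.499>1+1.499^{-2}$.

By the claim and monotonicity, $D(x,\cdot)$ is constant when $y-x$ ranges over $[0.9\tau_i,1.1\tau_{i-1}]$. These five intervals cover $I$, and consecutive ones overlap in length at least $0.2\tau$. So $D(x,y)$ does not depend on $y$. The same argument with rows and columns exchanged shows that for fixed $y$ it does not depend on $x$. For two consecutive rows there is a column whose differences with both lie in $I$, so $D$ is constant.
\end{proof}

We always index $\sigma$ as in \cref{prop:match}. The proposition lets us compare linear combinations of the $\tau_i$ with those of the $\sigma_i$, using two kinds of steps from a vertex $z$.
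\begin{itemize}
\item Choose a row $x\geq z+2$ and then a column $z'$ with $z'-x\in I$ and $z'-x>\tau_i$. Then $f(z')-f(z)>\sigma_i$. The \emph{excess} of this step is $z'-z-\tau_i$.
\item Choose a column $y\geq z+2$ and then a row $z'$ with $y-z'\in I$ and $y-z'<\tau_i$. Then $f(z')-f(z)>-\sigma_i$. The \emph{excess} of this step is $z'-z+\tau_i$.
\end{itemize}
Both inequalities follow from \cref{e:order,prop:match}, provided the vertices are central. In a dense configuration each step can be made with excess at most $3\eta$. If we may add vertices to the configuration, each step can be made with excess $5/2$. By the choice of $W$, a chain of at most $L$ such steps that starts in $[-\tau,\tau]$ uses only central vertices.

In particular, consider a realization of a dense and clean configuration. Let $z,z'\in[-\tau,\tau]$ be main vertices, and let $a_i$ be integers with $\sum_i|a_i|\leq4$. Since $12\eta+2\leq0.005\tau$, a chain from $z$ followed by \cref{e:order} shows that
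\begin{equation}\label{e:rough}
z'-z\geq\sum_ia_i\tau_i+0.005\tau\quad\text{implies}\quad f(z')-f(z)>\sum_ia_i\sigma_i.
\end{equation}

Set $K=10^6W+2L|\cL|$. We say that $B$ is \emph{realizable at scale $\tau$} if every configuration in $[-3W\tau,3W\tau]$ with at most $K$ rows and columns in total has a realization.

\begin{proposition}\label{prop:transfer}
Let $\boldsymbol\tau=(\tau_{k-5},\dots,\tau_k)$ be an exact ladder, and suppose that $B$ is realizable at scale $\tau$. Then there exists $\mathbf s\in\cK$ such that $\Lambda(\mathbf s)$ and $\Lambda(\boldsymbol\tau)$ have the same sign for every $\Lambda\in\cL$ with $|\Lambda(\boldsymbol\tau)|\geq3L$. In particular, the ladder is tight.
\end{proposition}

\begin{proof}
Start with a dense configuration that has at most $10^6W$ vertices and contains the row $0$. For each $\Lambda\in\cL$ with $\Lambda(\boldsymbol\tau)\leq-3L$, add a chain from $0$ whose steps are prescribed by the coefficients of $\Lambda$ and have excess $5/2$. This chain ends at a vertex $z\leq-3L+5L/2\leq-2$.

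The resulting configuration is clean because the ladder is exact, and it has a realization $(\sigma,f)$. Let $\mathbf s=(\sigma_{k-5},\dots,\sigma_k)$. Applying \cref{prop:match} to a pair of index $k$, and then (R3), shows that $\mathbf s\in\cK$. Each chain gives $\Lambda(\mathbf s)<f(z)-f(0)<0$. Since $\cL=-\cL$, this proves the statement about signs.

The forms $1000s_i-1499s_{i+1}$ and $1501s_{i+1}-1000s_i$ are nonnegative on $\cK$, so they exceed $-3L$ at $\boldsymbol\tau$. As $\tau\geq10^6L$, the ladder is tight.
\end{proof}

We now come to the dilation argument. Note that its hypothesis allows errors, while its conclusion holds for every integer in the stated range.

\begin{proposition}\label{prop:extend}
There exists $\gamma=\gamma(W)>0$ such that the following holds. Let $\tau_{k-5},\dots,\tau_k$ be a tight ladder for which all but at most $\gamma\tau$ integers in $I$ are good, and suppose that $B$ is realizable at scale $\tau$. Then there is a half-integer $\tau_{k+1}\in[0.594\tau,0.766\tau]$ such that for every integer $z\in[0.52\tau,0.9\tau)$,
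\[z\in B\quad\text{if and only if}\quad
\begin{cases}z>\tau_{k+1}&\text{when $k$ is even},\\ z<\tau_{k+1}&\text{when $k$ is odd}.\end{cases}\]
\end{proposition}

\begin{proof}
Let $E$ be the set of integers in $I$ that are not good, and let $n=2\cdot10^4W+2$. Fix integers $z<z'$ in $[0.52\tau,0.9\tau)$.

Each element of $E$ lies in at most $2n$ of the dilates $\{d,2d,\dots,2nd\}$. If $\gamma$ is small, we can therefore choose an integer $d\in[\eta/2,\eta]$ whose dilate misses $E$. Next choose an integer $a\in[0,\eta]$ such that $a+jd$, $z-a-jd$, and $z'-a-jd$ lie outside $E$ for all $|j|\leq n$. This is possible because at most $3(2n+1)|E|$ values of $a$ are excluded.

Form the configuration with a row and a column at each point $a+jd$ for $|j|\leq n$, together with the row $0$ and the columns $z,z'$. It is dense, lies in $[-3W\tau,3W\tau]$, and has at most $K$ vertices. It is clean by the choice of $a$ and $d$, since $z,z'\notin I$. Take a realization $(\sigma,f)$, translated so that $f(0)=0$.

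The ratio bounds for the ladder and for $\sigma$ give
\begin{align*}
\tau_{k-1}-\tau_k&\leq0.502\tau,&\sigma_{k-1}-\sigma_k&\geq0.499\sigma_k>\sigma_{k+2},\\
\tau_{k-3}-\tau_{k-2}-\tau_{k-1}+\tau_k&\geq0.603\tau,&\sigma_{k-3}-\sigma_{k-2}-\sigma_{k-1}+\sigma_k&\leq0.636\sigma_k<\sigma_{k+1},\\
\tau_{k-2}-\tau_{k-1}&\leq0.759\tau,&\sigma_{k-2}-\sigma_{k-1}&\geq0.746\sigma_k>\sigma_{k+1}.
\end{align*}
We apply \cref{e:rough} from $0$ to a column to get lower bounds, and from a column to $0$ with negated coefficients to get upper bounds. Using the first line, and also the single term $\tau_k$, we obtain
\[\sigma_{k+2}<f(z)<f(z')<\sigma_k.\]
For $w\in\{z,z'\}$, the second line gives $f(w)<\sigma_{k+1}$ if $w\leq0.595\tau$, and the third gives $f(w)>\sigma_{k+1}$ if $w\geq0.765\tau$.

Call an integer $w$ \emph{high} if $w\in B$ and $k$ is even, or if $w\notin B$ and $k$ is odd. By (R1), a column $w\in\{z,z'\}$ is high exactly when $f(w)>\sigma_{k+1}$. So if $z$ is high, then $z'$ is high. Since $z<z'$ were arbitrary, the high integers form a final segment of $[0.52\tau,0.9\tau)$. This segment contains every $w\geq0.765\tau$ in the range and no $w\leq0.595\tau$. We let $\tau_{k+1}$ be the half-integer at its lower end.
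\end{proof}

\section{Passing to a single graph}\label{sec:single}

Realizability can be enforced by forbidding finitely many sorted graphs. In this section we replace them by one ordinary bipartite graph. We plant all of them in a random graph $F$, and we build a set $A$ that contains the rest of $F$ once for each planted graph.

\begin{proposition}\label{prop:single}
There exist a bipartite graph $F$ and constants $\kappa,\epsilon_0>0$ such that the following holds. Let $N$ be large, let $R=\lfloor\kappa N\rfloor$, and let $\sigma$ be a scale sequence in which every window other than $(\sigma_{j_0},\dots,\sigma_{j_0+5})$ lies in $\cK$. Then there is a set $A\subseteq\ZZ/N\ZZ$ with the following properties.
\begin{enumerate}
\item $t_F(A)\leq|V(F)|^2\sigma_{j_0+5}/N$.
\item Suppose that $\epsilon\leq\epsilon_0$ and that $A$ is not $\epsilon$-far from $F$-free. Then there is a set $B\subseteq\ZZ$ that is realizable at every scale $\tau\leq R/(300W)$, and an integer $\theta$ with $|\theta|\leq3\epsilon N$, such that $B+\theta$ and $S(\sigma)$ differ on at most $\epsilon N$ integers of $[1,R]$.
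\end{enumerate}
\end{proposition}

\begin{proof}
Let $F_1,\dots,F_q$ be the sorted graphs with at most $5K$ vertices that have no realization. Let $M$ be large in terms of these graphs.

\medskip\noindent\emph{The graph.} The vertices of $F$ are those of $F_1\sqcup\dots\sqcup F_q$, together with $M$ \emph{plain} rows and $M$ plain columns. Two vertices have the same \emph{type} if they lie on the same side of the same $F_i$ and are both main or both auxiliary. Each plain vertex has a type of its own. Choose an independent uniform bit $\omega(a,a')$ for each row type $a$ and column type $a'$. Inside each $F_i$ we keep the given edges. Any other row and column are adjacent when the bit of their types is $1$. By the Chernoff bound, the following holds with probability $1-o(1)$ as $M\to\infty$.
\begin{enumerate}
\item[(P1)] If $w,w'$ lie on the same side and have different types, then at least $M/5$ plain vertices are adjacent to $w$ and not to $w'$.
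\end{enumerate}

\medskip\noindent\emph{The set.} Introduce four \emph{core markers}, one each for main rows, auxiliary rows, main columns, and auxiliary columns. For $w\in V(F_i)$, let $m_i(w)$ be the corresponding core marker. For $w\in V(F)\setminus V(F_i)$, let $m_i(w)$ be a new marker $(i,w)$. Assign to the markers $\mu$ distinct integers $e_\mu$ of the form $10^3\cdot100^jR$ with $j\geq1$, and choose $\kappa$ so that $N\geq10\max_\mu e_\mu$. Then for integers $a_\mu$ with $\sum_\mu|a_\mu|\leq8$,
\begin{equation}\label{e:free}
\sum_\mu a_\mu e_\mu\in[-100R,100R]+N\ZZ\quad\text{only if all }a_\mu=0.
\end{equation}

A \emph{label} is a pair $(\mu,\nu)$ of one of two kinds. A \emph{core label} consists of a core row marker and a core column marker, and has radius $10R$. The other labels are the pairs $(m_i(u),m_i(v))$ where the row $u$ and the column $v$ are not both in $F_i$. These have radius $R$. A residue \emph{carries} the label $(\mu,\nu)$ if it equals $e_\nu-e_\mu+z$ with $|z|$ at most the radius. By \cref{e:free}, each residue carries at most one label. Let $A$ consist of the residues $e_\nu-e_\mu+z$ carrying a label $(\mu,\nu)$ such that one of the following holds:
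\begin{itemize}
\item the label is the core label with two main markers, and $z\in S(\sigma)$;
\item the label is one of the other three core labels, and $z\geq0$;
\item the label is a non-core label $(m_i(u),m_i(v))$, and $uv\in E(F)$.
\end{itemize}
The last rule is well defined, because vertices of $F_i$ of the same type have the same neighbors outside $F_i$.

\medskip\noindent\emph{Most pairs carry the intended labels.} Given $\phi\colon V(F)\to\ZZ/N\ZZ$, call a pair $(u,v)$ of a plain row and a plain column \emph{faithful} if $\phi(v)-\phi(u)$ carries the label $((i,u),(i,v))$ for some $i$. We claim that the following also holds with probability $1-o(1)$.
\begin{enumerate}
\item[(P2)] For all $N$ and $\sigma$, every map that bi-induces $F$ in $A$ has fewer than $M^{3/2}$ unfaithful plain pairs.
\end{enumerate}

Define the \emph{record} of $(N,\sigma,\phi)$ to list, for each plain pair, the label carried by its difference (if any) and, for a core label, whether the difference lies in $A$. The record does not depend on $\omega$. We first count the possible records.

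Let $(\mu,\nu)$ be the main core label. The positive offsets $z$ that occur with this label are lengths of arcs between the $2M$ points $\phi(u)$ and $\phi(v)-e_\nu+e_\mu$ of $\ZZ/N\ZZ$. Each such length is within a factor $2M$ of one of the at most $2M$ gaps between consecutive points. So these offsets meet only $O(M\log M)$ of the intervals that make up $S(\sigma)$. Regard the endpoints of those intervals as real variables, along with $N$, $R$, and the representatives in $[0,N)$ of the values of $\phi$. The record is determined by the signs of a fixed list of $M^{O(1)}$ linear forms in these $O(M\log M)$ variables. Since $n$ linear forms in $d$ variables have at most $(2n+1)^d$ sign patterns, there are at most $\exp(O(M\log^2M))$ records.

Now fix a record with at least $M^{3/2}$ unfaithful pairs, and suppose that a map with this record bi-induces $F$. Each unfaithful pair $(u,v)$ forces $\omega(u,v)$ to equal either a specified constant or a specified bit other than $\omega(u,v)$ itself. View these equations as the edges of a graph whose vertices are the bits and one extra vertex for the constants. At least $M^{3/2}$ vertices are not isolated, so a spanning forest gives at least $M^{3/2}/2$ independent equations. They hold with probability at most $2^{-M^{3/2}/2}$. A union bound over the records proves the claim.

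From now on, fix $M$ and $\omega$ so that (P1) and (P2) hold. This fixes $F$ and $\kappa$.

\medskip\noindent\emph{Proof of (1).} Let $\phi$ bi-induce $F$ in $A$. By (P2), there are two plain rows $u_0,u_1$ and a set $V_0$ of at least $M-4\sqrt M$ plain columns that are faithful with both rows. For $v\in V_0$, let $i$ and $i'$ be the indices in the labels of $(u_0,v)$ and $(u_1,v)$. Then $\phi(u_1)-\phi(u_0)$ lies within $2R$ of
\[e_{(i,v)}-e_{(i,u_0)}-e_{(i',v)}+e_{(i',u_1)}.\]
By \cref{e:free}, this formal sum is the same for all $v\in V_0$. This forces $i=i'$, and then forces $i$ to be independent of $v$. Let $t=\phi(u_0)-e_{(i,u_0)}$. Then $\phi(v)$ is within $R$ of $t+e_{(i,v)}$ for every $v\in V_0$.

Let $u$ be any row of $F$. By (P1), it has at least two neighbors in $V_0$. For each neighbor $v\in V_0$, the difference $\phi(v)-\phi(u)$ lies in $A$ and so carries a label $(\mu_v,\nu_v)$. Hence $t-\phi(u)$ is within $11R$ of $e_{\nu_v}-e_{\mu_v}-e_{(i,v)}$. Again this formal sum is independent of $v$. It follows that $\nu_v=(i,v)$ and that $\mu_v$ is a single marker $m_i(u')$, where $u'$ is adjacent to every neighbor of $u$ in $V_0$. By (P1), the rows $u$ and $u'$ have the same type.

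Consequently, if $u$ is plain or lies in $F_i$, then $\phi(u)$ is within $2R$ of $t+e_{m_i(u)}$. Repeat this argument for the columns, with the plain rows in place of $V_0$. It shows that $\phi(v)$ is within $3R$ of $t+e_{m_i(v)}$ for every column $v$ of $F_i$.

For $w\in V(F_i)$, write $\phi(w)=t+e_{m_i(w)}+f(w)$ with $|f(w)|\leq3R$. Core labels have radius $10R$, so $(\sigma,f)$ satisfies (R1) and (R2) for $F_i$. As $F_i$ has no realization, (R3) fails. Hence some main pair has $0<f(v)-f(u)\leq\sigma_{j_0+5}$. This places $\phi(v)-\phi(u)$ in a fixed set of at most $\sigma_{j_0+5}$ residues. A union bound over the pairs $(u,v)$ gives (1).

\medskip\noindent\emph{Proof of (2).} Let $A'$ be $F$-free with $|A\triangle A'|\leq\epsilon N$. Consider the sorted graph $\Gamma$ whose vertices are the pairs $(\mu,x)$, where $\mu$ is a core marker and $x$ is an integer with $|x|\leq R/4$. A row $(\mu,x)$ and a column $(\nu,y)$ are adjacent when $e_\nu-e_\mu+y-x\in A'$.

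No $F_i$ is an induced sorted subgraph of $\Gamma$. To see this, suppose that there is a copy, and send each of its vertices $(\mu,x)$ to $e_\mu+x$. Send every other vertex $w$ of $F$ to $e_{(i,w)}+x_w$, where the $x_w$ are independent uniform integers in $[-R/4,R/4]$. The resulting map is injective. Each pair not inside $F_i$ has the correct adjacency with respect to $A$, and its difference lies in $A\triangle A'$ with probability $O(\epsilon N/R)$. If $\epsilon_0$ is small, some choice therefore bi-induces $F$ in $A'$, a contradiction. So every induced subgraph of $\Gamma$ with at most $5K$ vertices has a realization.

Let $(\mu,\nu)$ be one of the three core labels involving an auxiliary marker, and let $\chi(z)=1_{A'}(e_\nu-e_\mu+z)$. By (R2), two rows and two columns of these sorts that induce a perfect matching have no realization. Taking the rows at $0$ and $1$, we see that $\chi$ cannot have both an ascent and a descent on $[-R/5,R/5]$. Since $\chi$ differs from $1_{z\geq0}$ in at most $\epsilon N$ places, on this range it is the indicator of $z\geq\theta'$ for some integer $\theta'$ with $|\theta'|\leq\epsilon N$.

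Let $\theta_1,\theta_2,\theta_3$ be these thresholds for the sorts (main, auxiliary), (auxiliary, auxiliary), and (auxiliary, main), where the row is listed first. Set $\theta=\theta_1-\theta_2+\theta_3$ and
\[B=\{z\in\ZZ:e_\nu-e_\mu+z+\theta\in A'\},\]
where $(\mu,\nu)$ now denotes the main core label. Then $B+\theta$ is as close to $S(\sigma)$ as required.

Finally, take a configuration in $[-R/100,R/100]$ with at most $K$ vertices. Its graph has at most $5K$ vertices. Shift its auxiliary columns by $\theta_1$, its auxiliary rows by $\theta_1-\theta_2$, and its main columns by $\theta$. This identifies the graph with an induced subgraph of $\Gamma$, so it has a realization.
\end{proof}

\section{Ruling out computable bounds}\label{sec:proof}

We now put the pieces together. Implied constants in this section depend only on $F$, $\kappa$, and $W$.

\begin{proof}[Proof of \cref{thm:main}]
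Let $F$ be given by \cref{prop:single}. Fix a large $\ell$, let $s$ be the sequence from \cref{prop:sequence}, and let $\epsilon=c_1b^{-\ell}$ for a small constant $c_1>0$. For large $N$, set $\rho=R/(10^3W)$ and $\sigma=\rho s$. Apply \cref{prop:single} with $j_0=3T(\ell)$. The resulting set $A$ satisfies
\begin{equation}\label{e:density}
t_F(A)\leq|V(F)|^2(2/3)^{3T(\ell)}.
\end{equation}
We claim that $A$ is $\epsilon$-far from $F$-free for all large $N$.

Suppose that this fails for infinitely many $N$. For each such $N$, let $B$ be the set from \cref{prop:single}(2). It is realizable at every scale up to $2\rho$. Only boundedly many $\sigma_j$ lie in $[\rho/20,14\rho]$, so $B$ and $S(\sigma)$ differ on $O(\epsilon\rho)$ integers of $[\rho/10,13\rho]$.

We first find an exact ladder. For each $k\in\{-1,0,\dots,4\}$, round $\sigma_{k-5},\dots,\sigma_k$ to half-integers. This gives a tight ladder for which only $O(\epsilon\rho)$ integers fail to be good. \cref{prop:extend} yields a half-integer $\tau_{k+1}$ and describes $B$ exactly between $0.53\sigma_k$ and $0.89\sigma_k$. The sets $B$ and $S(\sigma)$ disagree at every integer strictly between $\tau_{k+1}$ and $\sigma_{k+1}$. Hence
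\begin{equation}\label{e:start}
\tau_j/\rho=s_j+O(\epsilon)\qquad\text{for }0\leq j\leq5.
\end{equation}
The six ranges overlap, and together they cover $[0.9\tau_5,1.1\tau_0]$. Thus $\tau_0,\dots,\tau_5$ is an exact ladder.

Now suppose that $\tau_{k-5},\dots,\tau_k$ is an exact ladder. It is tight by \cref{prop:transfer}, so \cref{prop:extend} produces $\tau_{k+1}$. We have $1.3\leq\tau_k/\tau_{k+1}\leq1.7$ and $0.9\tau_{k+1}>0.52\tau_k$. Therefore $\tau_{k-4},\dots,\tau_{k+1}$ is again an exact ladder, provided that $\tau_{k+1}\geq10^6L$. Since $\rho\to\infty$ with $N$, the number of terms obtained in this way tends to infinity.

Pass to a subsequence of the $N$ along which $\tau_j/\rho$ converges for every $j\geq0$, and call the limit $s'_j$. These limits are positive, by the ratio bounds. We show that every window $\mathbf s'$ of $s'$ lies in $\cK$.

If $\Lambda\in\cL$ does not vanish at $\mathbf s'$, then for large $N$ its value on the corresponding ladder has the same sign as $\Lambda(\mathbf s')$ and absolute value at least $3L$. So \cref{prop:transfer} gives a point $\mathbf s\in\cK$ at which all these forms have the same signs as at $\mathbf s'$. For every $\lambda>0$, each form in $\cL$ then has the same sign at $\mathbf s'+\lambda\mathbf s$ as at $\mathbf s$. Thus $\mathbf s'+\lambda\mathbf s\in\cK$. Since $\cK$ is closed, $\mathbf s'\in\cK$.

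By \cref{e:start}, we have $|s'_j-s_j|=O(c_1b^{-\ell})$ for $j=0,1,2$. If $c_1$ is small enough, this contradicts \cref{prop:sequence}(3). The claim follows.

Finally, given a large $m$, choose the largest $\ell$ with $c_1b^{-\ell}\geq1/m$. For large $N$, the set $A$ is then $(1/m)$-far from $F$-free, and $m<b^{\ell+1}/c_1$. We may take $c_1$ rational. Then $\ell\mapsto|V(F)|^2\max\{h(m'):m'\leq b^{\ell+1}/c_1\}$ is computable, so $T(\ell)$ eventually exceeds it. Now \cref{e:density} gives $t_F(A)<1/h(m)$.
\end{proof}

\section{Progressions that change color once}\label{sec:half}

\begin{proof}[Proof of \cref{thm:half}]
Let $C\subseteq\RR$ be the union of the integer translates of the middle-thirds Cantor set. Its complement is a union of open \emph{gaps}, and a gap has \emph{level} $j$ if its length is $3^{-j}$. Color the gaps of odd level red and those of even level blue. The red set has measure $3/5$ in each period, and its boundary has measure zero.

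Choose $t\in\RR$ such that $t+x/N\notin C$ for all $x\in\ZZ$. Let $A$ be the set of $x\in\ZZ/N\ZZ$ for which $t+x/N$ is red. Then $|A|=(3/5+o(1))N$.

Suppose that $a+id$ lies in $A$ for $-k<i\leq0$ and outside $A$ for $1\leq i\leq k$. By Dirichlet's theorem, there is an integer $1\leq q\leq9$ such that $qd/N\equiv\delta\pmod1$ with $|\delta|\leq1/10$. Let $\theta=t+a/N$. Since $k\geq9\cdot28$, the point $\theta+i\delta$ is red for $-27\leq i\leq0$ and blue for $1\leq i\leq28$. In particular $\delta\neq0$, and some point of $C$ lies between $\theta$ and $\theta+\delta$.

Choose $j\geq1$ with $3^{-j-2}\leq|\delta|<3^{-j-1}$. This point of $C$ lies in one of the closed intervals of length $3^{1-j}\leq27|\delta|$ that remain after $j-1$ stages of the Cantor construction. That interval lies between $\theta-27\delta$ and $\theta+28\delta$. It contains gaps of levels $j+1$, $j$, and $j+1$, in this order. Each of them is longer than $|\delta|$ and so contains one of the points $\theta+i\delta$. The color therefore changes at least twice along these points, a contradiction.
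\end{proof}

\section{Further remarks}

\cref{thm:main} settles \cref{conj:afz}, but it does not decide whether groups of prime order satisfy a removal lemma with no stated bound. In our examples $\epsilon$ must tend to zero together with $t_F(A)$, since a longer computation needs a more precisely specified starting point.

\begin{question}
Given a bipartite graph $F$ and $\epsilon>0$, does there exist $\delta>0$ such that $t_F(A)\geq\delta$ for every prime $p$ and every $A\subseteq\ZZ/p\ZZ$ that is $\epsilon$-far from $F$-free?
\end{question}

By \cref{thm:main}, a positive answer cannot come with a computable dependence of $\delta$ on $\epsilon$.

The graph $F$ that we construct is very large and is partly chosen at random. Our argument also depends on the order relations in (R2), which produce large half graphs. It is therefore possible that polynomial bounds survive when a half graph is itself forbidden.

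\begin{question}
For which bipartite graphs $F$ does the bound in \cref{conj:afz} hold in all cyclic groups? In particular, does it hold when $F$ is a half graph?
\end{question}

\end{document}
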